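\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\aD}{\textup{(a$_\Delta$)}}
\newcommand{\aDp}{\textup{(a$'_\Delta$)}}
\newcommand{\aJ}{\textup{(a$_J$)}}
\newcommand{\cond}[1]{\textup{(#1)}}
\newenvironment{statement}[1]
  {\par\bigskip\noindent\textbf{#1:}\ \itshape}{\par}
\newenvironment{pf}[1]
  {\par\smallskip\noindent\textbf{Proof of #1:}\ }{\hfill$\Box$\par\bigskip}
\renewcommand{\thesection}{\Roman{section}}

\begin{document}
\title{A Short Proof of Davidson's Theorem\\ on Lightlike Translations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davidson proved that, under a local existence condition, any three of four
properties of a one-parameter unitary group imply the fourth. The properties
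are modular covariance, positivity of the generator, isotony, and invariance
of the vacuum. We give a short proof of his theorem, including its
supplementary statements. Positivity comes from a scaling limit and
Chebyshev's inequality. Isotony and the relation with the modular conjugation
both come from one formula for the vacuum expectation of a commutator, which
is read off from the function in Florig's proof of Borchers' theorem. The
argument also shows that the conjugation relation can be dropped from the
hypotheses.
\end{abstract}

\section{Introduction}

Let $\M$ be a von Neumann algebra on a Hilbert space $\cH$ with a cyclic and
separating vector $\Omega$, let $\Delta$ and $J$ be its modular operator and
conjugation, and let $U(a)=e^{iaH}$ be a strongly continuous unitary group. We
write $X_a=U(a)XU(-a)$. If $\M$ is the algebra of observables of a wedge,
$\Omega$ the vacuum, and $U(a)$ the translation along a light ray in the
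future boundary of the wedge, one expects the following:
\begin{itemize}
\item[(a)] covariance, which consists of two relations, for all real $a$
and $t$:
\[
\aD\quad \Delta^{it}U(a)\Delta^{-it}=U(e^{-2\pi t}a),
\qquad \aJ\quad JU(a)J=U(-a);
\]
\item[(b)] positivity: $H\geq0$;
\item[(c)] isotony: $X_a\in\M$ for all $X\in\M$ and $a\geq0$;
\item[(d)] invariance: $U(a)\Omega=\Omega$ for all $a$.
\end{itemize}

Borchers \cite{Bo} derived (a) from the other three conditions, and Wiesbrock
\cite{Wb} derived (b); see also \cite{BS}. Davidson \cite{Da} supplied the
converse for (c). He introduced the algebras
\[
\M_\epsilon=\{X\mid X_a\in\M\ \text{for}\ 0\leq a\leq\epsilon\},
\qquad \M_+=\bigcup_{\epsilon>0}\M_\epsilon ,
\]
and the \emph{local existence condition}, that $\M_+\Omega$ be dense in $\cH$.
His main theorem \cite[Theorem 8]{Da} says that under this condition any three
of (a)--(d) imply the fourth, and it determines which pairs already suffice.

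Parts of the proof have been reworked since. The shortest proof of Borchers'
theorem known to us is Florig's \cite{Fl}, which uses a single function on a
strip; see \cite[Theorem 2.2.1]{Lo}, and \cite{ANS} for another proof through
the Lax--Phillips theorem. We keep Florig's argument, and simplify the two
converses.

The usual route to positivity, due to Wiesbrock \cite{Wb,Wb2}, identifies $H$
with a difference of logarithms of modular operators. It needs the operator
monotonicity of the logarithm, and a core for $H$ in the domains of both
logarithms (on the domain question see \cite{AZ,Lo2}). Davidson instead
continues matrix elements analytically and applies the three-line theorem. We
compute one strong limit of unitaries and apply Chebyshev's inequality.

The known route to isotony has two stages. First one shows that $U(a)$
preserves the real subspace $\overline{\M^{\rm sa}\Omega}$. This has been done
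by proving an inclusion of unbounded operators \cite{Da}, by the
Stone--von Neumann theorem \cite[Theorem 3.2]{BGL}, and by an analytic
criterion for endomorphisms of such subspaces (\cite[Lemma 2.1]{LW}, as applied
in \cite[Section 5]{Lo2}). Then one returns to the algebra by means of
unbounded affiliated operators \cite{Da}. We replace both stages by the
identity
\begin{equation}\label{main}
\ip{\Omega}{[Y,X_a]\Omega}
=\ip{\Omega}{Y\bigl(U(a)-JU(-a)J\bigr)X\Omega},
\end{equation}
which follows from \aD\ and (b) for $X\in\M$, $Y\in\M'$ and $a\geq0$. It
yields \aJ\ along with (c), so that \aJ\ need no longer be assumed.

Section II contains the two operator-theoretic arguments, Section III derives
isotony from (\ref{main}), and Section IV assembles the theorem. The
implications use only the Tomita--Takesaki theorem, the spectral theorem,
L\'evy's continuity theorem, and the reflection principle and Liouville's
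theorem. Two short arguments are taken over from \cite{Da}, and are given in
full in Proposition 3. We do not discuss the separate application to
wedge algebras in \cite[Section V]{Da}.

\section{Commutation Relations}

Scalar products are antilinear in the first variable. We recall from
Tomita--Takesaki theory \cite[Section 2.5]{BR} that $J$ is an antiunitary
involution commuting with $\Delta^{it}$, that both fix $\Omega$, and that
\[
\Delta^{it}\M\Delta^{-it}=\M,\qquad J\M J=\M',\qquad
J\Delta^{1/2}X\Omega=X^*\Omega\quad(X\in\M).
\]
The modular objects of $\M'$ are $\Delta^{-1}$ and $J$. Put
$R=\M^{\rm sa}\Omega$ and $R'=(\M')^{\rm sa}\Omega=JR$; there is no need to
take closures. These real subspaces have dense complex spans, are invariant
under $\Delta^{it}$, and satisfy
\begin{equation}\label{tomita}
\Delta^{1/2}\psi=J\psi\quad(\psi\in R),\qquad
\Delta^{-1/2}\phi=J\phi\quad(\phi\in R').
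\end{equation}

Part (i) of the first theorem, with its proof, is Florig's. Part (ii) compares
two values of the same function, and is a scalar form of the boundary relation
in the criterion of \cite{LW}.

\begin{statement}{Theorem 1}
Suppose that $H\geq0$.\\
\cond{i} If $\ip{\phi}{U(a)\psi}$ is real for all $\phi\in R'$, $\psi\in R$
and $a\geq0$, then \aD\ holds.\\
\cond{ii} If \aD\ holds, then for all such $\phi$, $\psi$ and $a$,
\begin{equation}\label{imag}
2i\Imm\ip{\phi}{U(a)\psi}=\ip{\phi}{\bigl(U(a)-JU(-a)J\bigr)\psi}.
\end{equation}
\end{statement}

\begin{pf}{Theorem 1}
On the strip $0\leq\Imm z\leq1/2$ let
\[
F(z)=\ip{\Delta^{-i\bar z}\phi}{U(e^{2\pi z}a)\,\Delta^{-iz}\psi}.
\]
Here $\psi\in D(\Delta^{1/2})$, $\phi\in D(\Delta^{-1/2})$, and $e^{2\pi z}a$
lies in the closed upper half-plane, where $U$ is a contraction. By the
spectral theorem $F$ is bounded and continuous on the strip and analytic
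inside it. By (\ref{tomita}), for real $t$,
\begin{align*}
F(t)&=\ip{\Delta^{-it}\phi}{U(e^{2\pi t}a)\,\Delta^{-it}\psi},\\
\overline{F(t+i/2)}&=\ip{\Delta^{-it}J\psi}{U(e^{2\pi t}a)\,\Delta^{-it}J\phi}.
\end{align*}
The first line shows that \aD\ holds if and only if all the functions $F$ are
constant (for negative $a$, take adjoints).

In case (i) both lines are real. Repeated reflection extends $F$ to a bounded
entire function, which is constant. In case (ii) $F$ is constant, so
\[
\overline{F(0)}=\overline{F(i/2)}=\ip{J\psi}{U(a)J\phi}
=\ip{\phi}{JU(-a)J\psi}.
\]
Subtracting this from $F(0)=\ip{\phi}{U(a)\psi}$ gives (\ref{imag}).
\end{pf}

For positivity we recover $H$ from the modular operator of a distant
translate. Wiesbrock's relation $U(-a)(\log\Delta)U(a)=\log\Delta-2\pi aH$
suggests dividing by $a$ and letting $a\to\infty$. We do this with the unitary
groups, so that no sum of unbounded operators occurs.

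\begin{statement}{Theorem 2}
If \aD\ holds and $U(a)R\subset R$ for all $a\geq0$, then $H\geq0$.
\end{statement}

\begin{pf}{Theorem 2}
For $n=1,2,\dots$ consider the self-adjoint operator
$K_n=-(2\pi n)^{-1}U(-n)(\log\Delta)U(n)$. By \aD, for each real $s$,
\[
e^{isK_n}=U(-n)\Delta^{-is/(2\pi n)}U(n)
=U(ne^{s/n}-n)\,\Delta^{-is/(2\pi n)}\longrightarrow U(s)
\]
strongly. Let $\mu_n$ and $\mu$ be the spectral measures of $K_n$ and $H$ in a
unit vector $\psi\in R$. The Fourier transforms of the $\mu_n$ converge
pointwise to that of $\mu$. By L\'evy's continuity theorem $\mu_n\to\mu$
weakly, that is, $\mu(G)\leq\liminf\mu_n(G)$ for every open set $G$. Since
$U(n)\psi\in R$, (\ref{tomita}) gives
\[
\int e^{-2\pi n\lambda}\,d\mu_n(\lambda)=\|\Delta^{1/2}U(n)\psi\|^2=1 .
\]
Hence $\mu_n((-\infty,-\eta))\leq e^{-2\pi n\eta}$, and so
$\mu((-\infty,-\eta))=0$, for every $\eta>0$. The spectral projection of $H$
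for $(-\infty,0)$ thus annihilates $R$, and is zero.
\end{pf}

\noindent\textbf{Remark:} Although we shall not need them, the
operator-theoretic theorems of \cite{Da} follow as well. Let $\Delta^{it}$ be
any strongly continuous unitary group and $J$ a conjugation commuting with it.
Take for $R$ the fixed space of $J\Delta^{1/2}$, and put $R'=JR$. These spaces
have the properties used above; moreover $R+iR=D(\Delta^{1/2})$, and $R$
consists of all vectors having real scalar products with $R'$
\cite[Section 2]{BGL}. Theorems 1 and 2 then show that any two of (a), (b),
and ``$U(a)R\subset R$ for $a\geq0$'' imply the third, which is
\cite[Theorem 3]{Da}. The version without $J$, \cite[Theorem 1]{Da}, is the
special case given by $\Delta\oplus C\Delta^{-1}C$, $U(a)\oplus CU(-a)C$ and
$J(\xi,\zeta)=(C\zeta,C\xi)$, where $C$ is any conjugation of $\cH$.

\section{Endomorphism Semigroups}

We first record two consequences of \aD, both due to Davidson. The second is
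an argument of Reeh--Schlieder type.

\begin{statement}{Proposition 3}
Suppose that \aD\ holds. Then \cond{d} holds. If moreover $\M_+\Omega$ is
dense, then $\M_\epsilon\Omega$ is dense for every $\epsilon>0$.
\end{statement}

\begin{pf}{Proposition 3}
Applying $\Delta^{it}$ gives
$\|U(a)\Omega-\Omega\|=\|U(e^{-2\pi t}a)\Omega-\Omega\|$, which tends to zero
as $t\to\infty$. This proves (d).

Let $\chi\perp\M_\epsilon\Omega$ and $X\in\M_+$. Since
$(\Delta^{-it}X\Delta^{it})_a=\Delta^{-it}X_{e^{-2\pi t}a}\Delta^{it}$, we have
$\Delta^{-it}X\Delta^{it}\in\M_\epsilon$ for all large $t$. The function
$\ip{\chi}{\Delta^{-iz}X\Omega}$, continuous on $0\leq\Imm z\leq1/2$ and
analytic inside, therefore vanishes on a real half-line. By reflection it
vanishes identically. Taking $z=0$ gives $\chi\perp\M_+\Omega$, so $\chi=0$.
\end{pf}

We now read (\ref{main}) once in each direction. The pattern is that of the
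classical results of Jost and Borchers which relate the TCP symmetry, weak
locality and relative locality of Wightman fields \cite[Chapter 4]{SW}.

\begin{statement}{Theorem 4}
If $\M_+\Omega$ is dense, then \aD\ and \cond{b} together imply \aJ\ and
\cond{c}.
\end{statement}

\begin{pf}{Theorem 4}
Fix $a>0$. By Proposition 3, $U(a)\Omega=\Omega$ and $\M_a\Omega$ is dense.
For self-adjoint $X\in\M$ and $Y\in\M'$, equation (\ref{imag}) with
$\psi=X\Omega$ and $\phi=Y\Omega$ is exactly (\ref{main}). Both sides of
(\ref{main}) are complex bilinear, so it holds for all $X\in\M$ and $Y\in\M'$.

If $X\in\M_a$, the left side of (\ref{main}) vanishes. As $\M_a\Omega$ and
$\M'\Omega$ are dense, it follows that $U(a)=JU(-a)J$. Together with its
adjoint, this is \aJ.

Now the right side of (\ref{main}) vanishes for every $X\in\M$. For
$A,B\in\M_a$ the operators $(A_a)^*$ and $B_a$ commute with $Y$, and therefore
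\[
\ip{A_a\Omega}{[Y,X_a]\,B_a\Omega}=\ip{\Omega}{[Y,(A^*XB)_a]\,\Omega}=0 .
\]
The vectors $A_a\Omega$ and $B_a\Omega$ range over the dense set
$U(a)\M_a\Omega$. Thus $[Y,X_a]=0$ for all $Y\in\M'$, that is, $X_a\in\M$.
\end{pf}

For real subspaces alone, \aD\ and (b) give neither \aJ\ nor isotony
\cite[Remark 3.3]{BGL}. It is the local existence condition that makes \aJ\
redundant.

\section{Lightlike Translations}

For the backward light ray, let \aDp\ be the relation
$\Delta^{it}U(a)\Delta^{-it}=U(e^{2\pi t}a)$, let (a$'$) consist of \aDp\ and
\aJ, and let (b$'$) be the condition $H\leq0$. The following is
\cite[Theorem 8]{Da}, strengthened in (ii), where Davidson assumes \aJ\ in
order to pass from (b) to (c).

\begin{statement}{Theorem 5}
Let $\Omega$ be cyclic and separating for a von Neumann algebra $\M$, and let
$U(a)=e^{iaH}$ be a strongly continuous unitary group for which $\M_+\Omega$
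is dense.\\
\cond{i} Any three of \cond{a}, \cond{b}, \cond{c}, \cond{d} imply the
fourth.\\
\cond{ii} \aD\ implies \cond{d}. When \aD\ holds, \cond{b} and \cond{c} are
equivalent, and each implies \aJ.\\
\cond{iii} Apart from the pairs \cond{a},\,\cond{b} and \cond{a},\,\cond{c},
no two of the four conditions imply either of the remaining two.\\
\cond{iv} The same statements hold with \cond{a$'$}, \aDp, \cond{b$'$} in
place of \cond{a}, \aD, \cond{b}.
\end{statement}

\begin{pf}{Theorem 5}
Conditions (c) and (d) together give $U(a)R\subset R$ for $a\geq0$, since
$U(a)X\Omega=X_a\Omega$. Thus (ii) follows from Proposition 3 and Theorems 2
and 4.

Part (ii) settles every triple in (i) that contains (a). Suppose that (b), (c)
and (d) hold. The scalar product $\ip{Y\Omega}{X\Omega}$ is real for commuting
self-adjoint $X$ and $Y$, and $U(a)R\subset R$ for $a\geq0$. Hence Theorem 1(i)
gives \aD, and then (ii) gives \aJ.

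For (iii), take any $(\N,\Omega,T)$ satisfying (b), (c) and (d) with $T$
non-trivial, for instance the wedge algebra, vacuum and lightlike translations
of a free scalar field \cite[Sections 2 and 3]{Gu}. It satisfies (a) by (i),
and taking commutants in (c) gives $T(-a)\N'T(a)\subset\N'$ for $a\geq0$.
Consider the following four systems.
\begin{center}
\begin{tabular}{cccc}
$\M$ & $U(a)$ & hold & fails\\ \hline
$\N$  & $T(-a)$   & (a), (d) & (b)\\
$\N'$ & $T(a)$    & (b), (d) & (a)\\
$\N'$ & $T(-a)$   & (c), (d) & (b)\\
$\N$  & $e^{ia}1$ & (b), (c) & (d)
\end{tabular}
\end{center}
In the second row the modular operator is $\Delta_\N^{-1}$, so \aD\ would give
$T(e^{2\pi t}a)=T(e^{-2\pi t}a)$ and make $T$ trivial. The other entries are
immediate. The local existence condition follows from (c) in the last two
rows. In the first two, the group $U(-a)$ satisfies (c) and (d), so
$\M_\epsilon$ contains $U(-\epsilon)\M U(\epsilon)$, for which $\Omega$ is
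cyclic. By (i), the unlisted condition fails too in each row.

For (iv), replace $\M$ and $U(a)$ by $J\M J=\M'$ and $JU(a)J$. This operation
is an involution. It replaces $\Delta$ by $\Delta^{-1}$, $H$ by $-JHJ$, and
$\M_\epsilon$ by $J\M_\epsilon J$. It therefore preserves \aJ, (c), (d) and
the local existence condition, and it exchanges \aD\ with \aDp\ and (b) with
(b$'$).
\end{pf}

% Correction to reference [AZ]: the year is 2005 (arXiv:math/0412061).
\end{document}
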